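# Best Guarantees in Fair Division: monotone preferences with finitely many attributes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non atomic manna is divided between $n$ agents. Each agent evaluates a share through $r$ additive measures of her own, its *attributes*, and combines them in any continuous and increasing way. No fair rule can guarantee more than the Maxmin utility, and without additivity or convexity that level is out of reach.

We show that it becomes feasible when it is computed with a few more shares than there are agents, and we determine how many. For every $r\geq 3$ the answer is $n^{(r-3)/(r-1)}$, up to a power of $\log n$, however many different goods the manna contains. If $r$ grows with $n$, then $o(n)$ extra shares are enough if and only if $r=o(\log n)$. For a bad manna no such result holds, even with two attributes.

## 1 Introduction and the punchlines

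How much welfare can we promise to each of $n$ joint owners of a manna $\Omega$, knowing only her own preferences? Bogomolnaia and Moulin [5] call such a promise $\Gamma(u;n)$ a *Fair Guarantee* if it can be kept at every profile of utilities. They ask which Fair Guarantees are the best, and how to implement them.

Unanimous profiles show that every Fair Guarantee is at most $Maxmin(u;n)$, where

$$Maxmin(u;m)=\max_{(S_1,\dots,S_m)}\ \min_j u(S_j)$$

and the maximum is over the partitions of $\Omega$ into $m$ shares. This bound is feasible for additive utilities, and for convex preferences over divisible goods. Otherwise it can fail already with two agents. The Guarantees offered instead in [5] are the *minMax* utility (the best share in the worst partition) and those of the *Bid & Choose* rules.

These Guarantees remain far below the bound even when $n$ is large. Take one unit each of $r\geq2$ goods, and let $n$ be a multiple of $r$. Ann's utility is her smallest quantity of a good, and Bob's is his largest. Using equal prices in Bid & Choose we find:

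| | minMax | Bid & Choose | Equal Split | Maxmin |
|---|---|---|---|---|
| Ann | $0$ | $\frac{1}{r(n-1)+1}$ | $\frac1n$ | $\frac1n$ |
| Bob | $\frac1n$ | $\frac{r}{n+r-1}$ | $\frac1n$ | $\frac rn$ |

Each of the three Guarantees costs Ann or Bob a factor of about $r$, or more. We show that in a large domain no such trade-off is needed: a single Guarantee is nearly the best for all preferences at once.

In this domain an agent cares about $r$ *attributes* of her share, each one an additive measure on $\Omega$. If we divide land, a farmer may look at area, water and sunlight, and a developer at floor space and access to roads. A family may look at the values its $r$ members assign to the plot. Different agents can use unrelated attributes, and we only assume that more of an attribute is better. Thus $r=1$ is the classical cake of Steinhaus [21], and every increasing utility over $r$ divisible goods has $r$ attributes.

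Let $e_r(n)$ be the smallest $e$ such that $Maxmin(u;n+e)$ is a Fair Guarantee for $n$ such agents. This Guarantee offers every agent at least as much as *any* Fair Guarantee could offer her if $e$ more agents joined.

Our first result, Theorem 1 in Section 4, says when the loss is negligible: $e_r(n)=o(n)$ if and only if $r=o(\log n)$.

Our main result, Theorem 2 in Section 5, finds the exponent of the loss for every fixed $r\geq3$:

$$\frac1{32}\,n^{\frac{r-3}{r-1}}\ \leq\ e_r(n)\ \leq\ C_r\,n^{\frac{r-3}{r-1}}(\log n)^{20}.$$

So a power of $\log n$ is enough with two or three attributes, while four attributes require about $n^{1/3}$ extra shares and five about $n^{1/2}$. A power of $\log n$ is also enough, for any fixed $r$, if each agent sorts the manna into $r$ categories of her own and has one attribute per category. For homogeneous utilities we obtain the matching cardinal statement: the best fraction of $Maxmin(u;n)$ that we can guarantee is $1-n^{-2/(r-1)+o(1)}$.

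A one step rule, *Divide & Substitute*, implements these Guarantees. Each agent reports her attributes and one partition. The manager gives her a share that matches, in every attribute, one of the shares she has cut.

The difficulty is to pick one share from each partition. A selection is feasible if at every price vector it costs no more than the manna, but the space of prices has arbitrarily large dimension. The key step, Lemma 3, shows that a price at which an agent saves little by substitution is close to a convex function of her $r$ attributes. Such a function is described to precision $\varepsilon$ by about $\varepsilon^{-(r-1)/2}$ numbers, which explains our exponent. Other prices are harder to describe, but the savings they allow pay for the larger rounding errors.

## 2 Relevant literature

We take the model, the question and the notion of implementation from [5]. Budish [7] proposed to weaken the Maxmin benchmark by adding one share. For indivisible items and *additive* utilities, the number of shares known to suffice went down from $4\lceil n/3\rceil$ ([1]) to $n+O(\sqrt{n\log n})$ (Ezra and Garbuz [10]), and then to $n+O(\log^2n)$ (Feige and Grinberg [12]).

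The last paper is the closest to ours in method. It too starts from the uniform lottery over each agent's shares, rounds it in logarithmically many steps, and lets agents substitute. Its feasibility constraints form a single chain of Hall inequalities, whereas ours range over all prices.

Aziz, He, Lu and Zhou [2] study divisible goods with non linear utilities that are additive across goods. They show that the fraction of $Maxmin(u;n)$ one can guarantee is between $\frac1{2n-1}$ and $\frac1n$. This is why our cardinal statement needs an assumption on returns to scale.

That large numbers mitigate non convexities is the lesson of the Shapley–Folkman theorem (Starr [20]). Its error term grows with the number of goods, so it does not help here. Indeed, Proposition 1 below shows that for general monotone preferences no number of extra shares is enough.

Preferences over attributes go back to Lancaster [15]. In fair division they appear in [18], in cake cutting among families [19], and for indivisible items in [14]. We know of no earlier study of $e_r(n)$ for $r\geq2$.

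Our geometric tool is the approximation of convex bodies by polytopes, due to Dudley [8] and to Bronshtein and Ivanov [6]. The Appendix borrows two ideas from learning theory: deviation bounds with an offset ([13], [16]) and sample compression ([17]). The independent partitions in Proposition 1 are a familiar device in welfare maximization (see [11]).

## 3 Non atomic fair division with attributes

### 3.1 Basic definitions

The manna $\Omega$ is a bounded subset of a euclidean space with positive Lebesgue measure, and shares are its measurable subsets. An *attribute* is a probability measure on $\Omega$ with a density. Inequalities between vectors are coordinatewise, $\|\cdot\|$ is the $\ell^1$ norm, and $y_+=\max\{y,0\}$. Throughout, $n\geq2$.

**Definition 1** *The domain $\mathcal M_r$ consists of the utilities $u(S)=v(\mu(S))$, where $\mu=(\mu^1,\dots,\mu^r)$ is a list of attributes and $v:[0,1]^r\to\mathbb R$ is continuous and weakly increasing, with $v(0)=0$. In the subdomain $\mathcal S_r$ the attributes are concentrated on $r$ disjoint sets, the agent's categories.*

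We have $\mathcal M_r\subset\mathcal M_{r+1}$. Every increasing utility that is separable in the sense of [5] belongs to some $\mathcal S_r$.

We use the Dvoretzky–Wald–Wolfowitz theorem [9]: for finitely many non atomic measures, the matrices of their values on the $m$-partitions of a given set form a compact convex set. Hence $Maxmin(u;m)$ is achieved, and any share can be cut in prescribed proportions for finitely many attributes at once. Merging two shares shows that $Maxmin(u;m)$ decreases weakly in $m$.

**Definition 2** *A mapping $u\to\Gamma(u;n)$ is a Fair Guarantee in a domain if, for any $u_1,\dots,u_n$ in it, some partition $(S_i)_{i=1}^n$ has $u_i(S_i)\geq\Gamma(u_i;n)$ for all $i$. We write $e_r(n)$ for the smallest integer $e\geq0$ such that $u\to Maxmin(u;n+e)$ is a Fair Guarantee for $n$ agents in $\mathcal M_r$.*

Proportional cake cutting gives $e_1(n)=0$.

### 3.2 What cannot be guaranteed

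**Proposition 1**

$i)$ *Let $r\geq2$ and $m\geq n$. There are utilities $u_1,\dots,u_n\in\mathcal M_r$, with each $v_i$ homogeneous of degree one, such that $Maxmin(u_i;m)\geq\frac1m$ for all $i$, while every $n$-partition satisfies*

$$\sum_i u_i(S_i)\leq 1-\tfrac1{32}\,m^{-2/(r-1)}.$$

*Therefore $e_2(n)\geq1$, and $e_r(n)\geq\frac1{32}n^{(r-3)/(r-1)}$ for $r\geq3$.*

$ii)$ *If the number of attributes is unrestricted, $Maxmin(\cdot;m)$ is not a Fair Guarantee for any $m$.*

$iii)$ *For a bad manna, with utilities in $-\mathcal S_2$, $Maxmin(\cdot;m)$ is not a Fair Guarantee for any $m\geq2$, however large $n$ is.*

**Proof.** *Statement $i)$.* Put $h=\frac12m^{-1/(r-1)}$. The non negative part of the unit sphere of $\mathbb R^r$ has normalised area $2^{-r}$. A cap of euclidean radius $h$ has normalised area at most $\frac12h^{r-1}$, by comparison with the hemisphere that has the same base. So a maximal $h$-separated subset of the non negative part has at least $(2h)^{-(r-1)}=m$ points. We obtain unit vectors $t_1,\dots,t_m\geq0$ with $t_j\cdot t_{j'}\leq1-h^2/2$ for $j\neq j'$.

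Let $P$ be the uniform probability on $\Omega$. Cut $\Omega$ into $m^n$ cells of equal measure, labelled by $\theta\in\{1,\dots,m\}^n$, and set

$$u_i(S)=\max_j\ t_j\cdot\int_S t_{\theta_i}\,dP.$$

After rescaling the measures, this utility is in $\mathcal M_r$. Each of the $m$ shares $\{\theta_i=j\}$ is worth $\frac1m$ to agent $i$.

Given a partition $(S_i)$, let $j(i)$ achieve the maximum in $u_i(S_i)$. Then

$$\sum_iu_i(S_i)\leq\int_\Omega\max_i\ t_{j(i)}\cdot t_{\theta_i}\,dP\leq1-\frac{h^2}2\Big(1-\frac1m\Big)^n\leq1-\frac{h^2}8,$$

because the integrand is at most $1-h^2/2$ wherever $\theta_i\neq j(i)$ for all $i$. If $Maxmin(\cdot;m)$ is a Fair Guarantee, the left side reaches $n/m$. This gives $m-n\geq\frac1{32}m^{(r-3)/(r-1)}$.

*Statement $ii)$.* Arrange $m^2$ goods in a square, one unit of each, and let $z_{jk}$ be the quantity of good $(j,k)$. Let Ann's utility be $\max_j\min_kz_{jk}$ and Bob's $\max_k\min_jz_{jk}$. Both have $Maxmin(u;m)=1$. To get it Ann needs a whole row and Bob a whole column.

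*Statement $iii)$.* Use $2^n$ cells labelled by $\theta\in\{1,2\}^n$, and let $u_i(S)=-\min_jP(S\cap\{\theta_i=j\})$. Then $Maxmin(u_i;m)=0$. To get utility $0$, agent $i$ must avoid one half $\{\theta_i=j(i)\}$, up to a null set. Then nobody takes the cell $(j(1),\dots,j(n))$. $\blacksquare$

### 3.3 The Divide & Substitute rule

**Definition 3:** *the D&S$^m$ rule. Each agent $i$ reports her attributes $\mu_i$ and a partition of $\Omega$ into $m$ shares. The manager picks one share $S_i'$ from each agent's partition, a partition $(S_i)_{i=1}^n$ of $\Omega$, and a ratio $t\in[0,1]$ as large as possible, such that $\mu_i(S_i)\geq t\,\mu_i(S_i')$ for all $i$. Agent $i$ receives $S_i$.*

Suppose the ratio is $1$ for all possible reports. Then an agent who reports her true attributes and her best $m$-partition secures $Maxmin(u;m)$ whatever the others do. She never reveals $v$.

To bound the ratio we fix the reports and pass to a *finite model*. The reported partitions (and the categories, in $\mathcal S_r$) cut the manna into finitely many cells. From now on $\Omega$ is the set of these cells, and the vector $f_i^k\in\mathbb R_+^\Omega$ lists their $\mu_i^k$-measures. We put $F=\sum_{i,k}f_i^k$, so that $\|F\|=nr$.

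A *bundle* is a vector $x\in\mathbb R_+^\Omega$, and its attributes are $\mu_i(x)=(f_i^k\cdot x)_k$. A number also stands for the corresponding constant bundle.

The shares $S_a$ reported by agent $i$ are her *options*, and the *target* of option $a$ is $z_a=m\,\mu_i(S_a)$. Options of different agents are regarded as distinct. We say that *supply $N$ is enough* if there are options $a(i)$ and bundles $x_i$ such that

$$\mu_i(x_i)\geq z_{a(i)}\ \text{ for all }i,\qquad\sum_ix_i\leq N.\tag{1}$$

In that case the ratio is at least $m/N$, for $m\leq N$: give agent $i$ the fraction $x_i(\omega)/N$ of each cell $\omega$, and distribute the rest arbitrarily.

The average of $\|z_a\|$ over an agent's options is $r$. So the constant bundle $r$ meets one of her targets, and supply $rn$ is always enough.

### 3.4 Prices and costs

A *price* is a vector $p\in\mathbb R_+^\Omega$, and we write $p(R)=\sum_{\omega\in R}p(\omega)$. For a *weight* $w\in\mathbb R_+^r$ we write $wf_i=\sum_kw^kf_i^k$, a price of norm $\|w\|$. An *envelope* of agent $i$ is the pointwise maximum of finitely many prices $wf_i$.

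The *cost* of agent $i$'s option $a$ is, by linear programming duality,

$$c_a(p)=\min\{p\cdot x:\ x\geq0,\ \mu_i(x)\geq z_a\}=\max\{w\cdot z_a:\ w\geq0,\ wf_i\leq p\}.\tag{2}$$

We only need the prices in the closed convex cone $\mathcal P=\{p\geq0:\ p\leq2\|p\|F\}$.

**Lemma 1** *If the options $a(i)$ satisfy $\sum_ic_{a(i)}(p)\leq N\|p\|$ for all $p\in\mathcal P$, then supply $N$ is enough.*

**Proof.** Suppose (1) has no solution for these options. By separation there are weights $w_i$ with $\sum_iw_i\cdot z_{a(i)}>N\|p\|$, where $p=\max_iw_if_i$. As $\|w_i\|\leq\|p\|$, we have $p\in\mathcal P$. By (2), $c_{a(i)}(p)\geq w_i\cdot z_{a(i)}$, a contradiction. $\blacksquare$

**Lemma 2** *Let the envelope $U$ be defined by the set of weights $W$, and let $0<\varepsilon<1$. Some subset of $W$ with at most $k$ elements defines an envelope that is at least $(1-\varepsilon)U$. We can take*

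$i)$ $k=(r+1)(3/\varepsilon)^r$;

$ii)$ $k=C_r\,\varepsilon^{-(r-1)/2}$, *where $C_r$ depends only on $r$;*

$iii)$ $k=r$, *in the domain $\mathcal S_r$.*

**Proof.** A symmetric convex body $K$ of dimension at most $r$ contains a polytope that contains $(1-\varepsilon)K$ and has at most $(3/\varepsilon)^r$ vertices, by the usual volume argument. By [8] and [6] the same is true with $O_r(\varepsilon^{-(r-1)/2})$ vertices. Both facts are recalled in Section 1 of [3].

Apply them to the convex hull $K$ of the vectors obtained from $W$ by changing the signs of coordinates. Each vertex of the polytope is a convex combination of $r+1$ such vectors. Let $W'$ consist of the weights involved. Then $\max_{W'}w\cdot z\geq(1-\varepsilon)\max_Ww\cdot z$ for all $z\geq0$, which gives $i)$ and $ii)$.

In $\mathcal S_r$ each cell carries at most one of the agent's attributes, so it is enough to keep one maximizer of each coordinate. $\blacksquare$

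Both theorems use the following construction. It depends on an integer $s$ and a *cap* $M$ such that $1\leq s<m/r$ and $m/s\leq M/2$.

For $k=1,\dots,r$ in turn, set aside the $s$ remaining options of agent $i$ with the largest $z_a^k$. Her *reserve* $R_i$ is the union of the $rs$ shares set aside. Let $O_i$ be the set of her other options, $E_i$ the average over $a\in O_i$, and $\bar z_i$ the coordinatewise maximum of the targets in $O_i$. Put $\beta=m/(m-rs)$. By construction $\mu_i(R_i)\geq\frac sm\bar z_i$, hence $\bar z_i\leq M/2$.

For a target $z_a\leq M/2$, the *capped cost* is

$$\bar c_a(p)=\min\{p\cdot x:\ 0\leq x\leq M,\ \mu_i(x)\geq z_a\}=\max_{w\geq0}\big\{w\cdot z_a-M\|(wf_i-p)_+\|\big\}.\tag{3}$$

Both costs are continuous, concave, homogeneous and increasing in $p$, and $0\leq c_a\leq\bar c_a$.

Given $i$ and $p$, let $w_a$ achieve the maximum in (3), and put

$$\eta_a=\|(w_af_i-p)_+\|,\qquad b=\max_{a\in O_i}w_a\cdot\bar z_i.$$

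Let $w^*$ be a weight $w_a$ that achieves $b$. From $\bar c_a(p)\geq0$, $\eta_a\geq\|w_a\|-\|p\|$ and $z_a\leq M/2$ we get

$$M\eta_a\leq w_a\cdot z_a\leq b,\qquad\|w_a\|\leq2\|p\|\qquad(a\in O_i).\tag{4}$$

Suppose an envelope $U$ satisfies $U\geq w^*f_i$, and $U\geq(1-\varepsilon_a)w_af_i$ for all $a\in O_i$. Summing $U$ over the shares $S_a$, and over the reserve, gives

$$E_i\big[(1-\varepsilon_a)\,w_a\cdot z_a\big]\leq\beta\,U(\Omega\setminus R_i),\qquad U(R_i)\geq\frac sm\,b.\tag{5}$$

Finally, suppose a vector $y$ satisfies $E_i\bar c_a(p)\leq p\cdot y$ for all prices $p$. Then by separation there are bundles $x_a$, $a\in O_i$, with

$$0\leq x_a\leq M,\qquad\mu_i(x_a)\geq z_a,\qquad E_ix_a\leq y.\tag{6}$$

## 4 When is Maxmin asymptotically feasible?

**Theorem 1** *Let $r=r(n)$. Then $e_r(n)=o(n)$ if and only if $r=o(\log n)$.*

**Proof.** If $r\geq c\log n$ along a subsequence, for some $c>0$, then $n^{-2/(r-1)}$ stays away from zero along it. By Proposition 1, so does $e_r(n)/n$.

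Conversely, assume $r=o(\log n)$, fix $0<\varepsilon<\frac1{10}$, and let $n$ be large. Take

$$m=\lceil(1+5\varepsilon)n\rceil,\qquad s=\lfloor\varepsilon m/r\rfloor,\qquad M=\sqrt n.$$

We show that supply $m$ is enough. The number $k$ in Lemma 2 $i)$ is $n^{o(1)}$, so $(k+1)/M\leq s/m$.

Fix $i$ and $p$. Apply Lemma 2 to the weights $w_a$, $a\in O_i$, add $w^*$, and call $U$ the resulting envelope. By (4) and (5),

$$\|(U-p)_+\|\leq(k+1)\,b/M\leq U(R_i).$$

Hence $U(\Omega\setminus R_i)\leq\|p\|$, and (5) gives

$$E_i\bar c_a(p)\leq(1-\varepsilon)^{-2}\|p\|\leq(1+3\varepsilon)\|p\|.$$

So we have bundles as in (6), with $y=1+3\varepsilon$.

Draw the options $a(i)\in O_i$ uniformly and independently, and let $X=\sum_ix_{a(i)}$. By Bernstein's inequality, each coordinate of $X$ exceeds $(1+4\varepsilon)n$ with probability at most $\exp(-\varepsilon^2\sqrt n/5)$. As $X\leq n^{3/2}$ and $\|F\|=nr$, some draw has $F\cdot(X-(1+4\varepsilon)n)_+\leq1$. For this draw and every $p\in\mathcal P$,

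$$\sum_ic_{a(i)}(p)\leq p\cdot X\leq\big((1+4\varepsilon)n+2\big)\|p\|\leq m\|p\|,$$

and Lemma 1 applies. $\blacksquare$

## 5 The number of extra shares

**Theorem 2** *Fix $r\geq3$ and put $\alpha=\frac2{r-1}$. There is a constant $C_r$, and for each $n$ an integer $N$ with*

$$n\leq N\leq n+C_r\,n^{1-\alpha}(\log n)^{20},$$

*such that the following statements hold in $\mathcal M_r$.*

$i)$ *For $n\leq m\leq N$, the ratio of D&S$^m$ is always at least $m/N$. In particular D&S$^N$ implements the Fair Guarantee $Maxmin(u;N)$, and*

$$\tfrac1{32}\,n^{1-\alpha}\leq e_r(n)\leq C_r\,n^{1-\alpha}(\log n)^{20}.$$

$ii)$ *If $v(tz)\geq t\,v(z)$ for all $z$ and $0\leq t\leq1$, then D&S$^n$ guarantees the agent the fraction $1-C_r\,n^{-\alpha}(\log n)^{20}$ of $Maxmin(u;n)$. No rule guarantees all such agents a fraction larger than $1-\frac1{32}n^{-\alpha}$.*

$iii)$ *In $\mathcal S_r$, the positive results in $i)$ and $ii)$ hold with $\alpha=1$, for every $r$.*

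The negative results are in Proposition 1. By Subsection 3.3, all the positive ones follow if supply $N$ is enough whenever $n\leq m\leq N$. We may assume that $n$ is large in terms of $r$: otherwise we take $N=rn$ and enlarge $C_r$.

We treat both domains together. In each, $0<\alpha\leq1$ and Lemma 2 holds with $k=C\varepsilon^{-1/\alpha}$. Here and below, $C$ is a constant that depends only on $r$ and may change from line to line. Set

$$\ell=\log n,\qquad\kappa=\ell^{-3},\qquad\Delta=\lceil n^{1-\alpha}\ell^{20}\rceil,\qquad N=n+4r^2\Delta.$$

We use the construction of Subsection 3.4 with $s=\Delta$ and $M=n\,\ell^{-11-3/\alpha}$. For large $n$,

$$N\leq2n,\qquad\max\{r,\ m/\Delta\}\leq M/2,\qquad\beta n+2r^2\Delta\leq N-\Delta.\tag{7}$$

### 5.1 A price is close to an envelope, or it allows savings

**Lemma 3** *For every agent $i$ and price $p$, there is an envelope $U_i$ of agent $i$, with weights of norm at most $2\|p\|$, such that*

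$$\|(U_i-p)_+\|\leq\kappa\,p(R_i),\tag{8}$$

$$\|p-U_i\|+p(R_i)\leq3\big(\beta\|p\|-E_i\bar c_a(p)\big).\tag{9}$$

**Proof.** Put $\varepsilon_*=M^{-\alpha}$. For $a\in O_i$, let $\varepsilon_a$ be the smallest number $2^j\varepsilon_*$, $j\geq0$, such that $M\eta_a\leq2\varepsilon_ab$. If $j\geq1$ then $M\eta_a>\varepsilon_ab$. Using (4), we have in all cases

$$\varepsilon_a<1,\qquad(1-\varepsilon_a)\,w_a\cdot z_a\geq w_a\cdot z_a-\varepsilon_ab\geq\bar c_a(p)-\varepsilon_*b.\tag{10}$$

The numbers $\varepsilon_a$ take at most $C\ell$ values. For each value $\varepsilon$, apply Lemma 2 with precision $\varepsilon$ to the weights $w_a$ such that $\varepsilon_a=\varepsilon$. Let $U_i$ be the envelope of $w^*$ and of all the weights retained. It satisfies (5). Its overshoot $\eta=\|(U_i-p)_+\|$ satisfies

$$\eta\leq\frac bM+\sum_\varepsilon C\varepsilon^{-1/\alpha}\,\frac{2\varepsilon b}M\leq C\ell\,\varepsilon_*b,$$

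because $\alpha\leq1$ and $\varepsilon_*^{-1/\alpha}=M$.

Now $\varepsilon_*\leq n^{-\alpha}\ell^{14}$, while $\Delta/m\geq\frac12n^{-\alpha}\ell^{20}$. By (5),

$$\max\{\eta,\ \varepsilon_*b\}\leq\frac\kappa2\cdot\frac\Delta m\,b\leq\frac\kappa2\,U_i(R_i)\leq\frac\kappa2\big(p(R_i)+\eta\big).$$

So both $\eta$ and $\varepsilon_*b$ are at most $\kappa p(R_i)$. This proves (8). With (5) and (10) it also gives

$$E_i\bar c_a(p)\leq\beta\,U_i(\Omega\setminus R_i)+\kappa p(R_i).$$

Let $Q=p(R_i)+(p-U_i)_+(\Omega\setminus R_i)$. Then

$$\beta\|p\|-E_i\bar c_a(p)\geq\beta(Q-\eta)-\kappa p(R_i)\geq(1-2\kappa)Q,$$

whereas $\|p-U_i\|+p(R_i)\leq(2+\kappa)Q$. This proves (9). $\blacksquare$

### 5.2 The initial lotteries

By (9) and (6), we can fix for each option $a$ in $O=\bigcup_iO_i$ a bundle $x_a\leq M$ that meets its target, so that

$$E_ix_a\leq\beta-\tfrac13\mathbf 1_{R_i}\qquad\text{for all }i.$$

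A few of these bundles may be very large in the eyes of most agents. We now make them less likely.

Put $m'=m-r\Delta$. For each agent $i$ and each $k$, take the $\Delta m'$ options $a\in O$ with the largest $f_i^k\cdot x_a$. Let $T_i$ be the union of these $r$ sets, and let $\varphi_a$ be the fraction of agents $i$ such that $a\in T_i$. Define

$$Y_i=\frac1{m'}\sum_{a\in T_i}x_a,\qquad Y=\frac1n\sum_iY_i=\frac1{m'}\sum_{a\in O}\varphi_ax_a.$$

Then $Y_i\leq\beta n\leq N$, and

$$f_i^k\cdot x_a\leq\frac{f_i^k\cdot Y_i}\Delta\qquad\text{for all }k\text{ and all }a\in O\setminus T_i.\tag{11}$$

Give option $a\in O$ the probability $\lambda_a=(1-2\varphi_a)_+/m'$. Each agent puts her remaining probability on a *spare option*. This is a copy of one of her options with $\|z_a\|\leq r$, and its bundle $x_a$ is the constant $r$. As $\sum_a\varphi_a\leq r\Delta m'$, the spare options have total probability at most $2r\Delta$.

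An option is *live* if $\lambda_a>0$. From now on, sums over $a$ run over live options, including the spare ones. By (7), the expected demand $X_0=\sum_a\lambda_ax_a$ satisfies

$$X_0\leq N-\Delta-Y-\tfrac13\sum_i\mathbf 1_{R_i}.$$

At price $p$ we define the value $\tau$ of the unused supply, the savings $\psi$ from substitution, and the total *slack* $\sigma$:

$$\tau(p)=p\cdot(N-X_0),\qquad\psi(p)=\sum_a\lambda_a\big(p\cdot x_a-\bar c_a(p)\big),\qquad\sigma=\tau+\psi.$$

The function $\tau$ is linear and increasing, and $\psi\geq0$. The function $\sigma(p)=N\|p\|-\sum_a\lambda_a\bar c_a(p)$ is convex. Moreover

$$\Delta\|p\|+p\cdot Y+\tfrac13\sum_ip(R_i)\leq\tau(p)\leq\sigma(p)\leq N\|p\|,\qquad\sum_i\|p-U_i\|\leq3\sigma(p).\tag{12}$$

The last inequality follows from (7) and (9), because

$$\sum_a\lambda_a\bar c_a(p)\leq\sum_iE_i\bar c_a(p)+2r^2\Delta\|p\|.$$

**Lemma 4** *For each $p\in\mathcal P$ there is a price $q$, the minimum of at most $C\ell$ envelopes with weights of norm at most $2\|p\|$, such that*

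$$\|p-q\|\leq\frac{C\ell\,\sigma(p)}n,\qquad\|(q-p)_+\|\leq\frac{C\kappa\,\tau(p)}n,\qquad q\cdot x_a\leq\frac{C\tau(p)}\Delta\ \text{ for all live }a.$$

**Proof.** Call agent $i$ *typical* if

$$\|p-U_i\|\leq36\sigma(p)/n,\qquad p(R_i)\leq36\tau(p)/n,\qquad p\cdot Y_i\leq12\tau(p).$$

By (12) and Markov's inequality, at least $\frac34n$ agents are typical.

Let $i$ be typical, and let $\bar w$ be the coordinatewise maximum of the weights of $U_i$. Then $U_i\leq\bar wf_i\leq rU_i$. For $a\in O\setminus T_i$, inequalities (11) and (8) give

$$U_i\cdot x_a\leq\frac r\Delta\,U_i\cdot Y_i\leq\frac r\Delta\big(p\cdot Y_i+N\kappa\,p(R_i)\big)\leq\frac{C\tau(p)}\Delta.$$

For a spare option, $U_i\cdot x_a=r\|U_i\|\leq2r\|p\|\leq2r\tau(p)/\Delta$.

A live option in $O$ has $\varphi_a<\frac12$, so it lies outside $T_i$ for more than $n/4$ typical agents $i$. Hence, given any set of such options, some typical agent $i$ has at least a quarter of them outside $T_i$. There are at most $2n^2$ of them. Choosing agents greedily, we get a non empty set $J$ of at most $C\ell$ typical agents such that each of these options is outside $T_i$ for some $i\in J$.

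Take $q=\min_{i\in J}U_i$. We have just proved the third inequality. The first follows from $\|p-q\|\leq\sum_{i\in J}\|p-U_i\|$, and the second from (8) for any $i\in J$. $\blacksquare$

We fix one such $q$ for each $p$, homogeneously in $p$, and write $p^+=\max\{p,q\}$. Since $q\leq2\|p\|F$, the price $p^+$ is again in $\mathcal P$.

### 5.3 One round of random choices

We replace the lotteries by definite options in successive rounds. At the start of a round there is a set $I$ of undecided agents. Each of them holds a lottery $\lambda'$ over her live options, with $\lambda'_a\leq2\lambda_a$. In the first round everyone is undecided and $\lambda'=\lambda$.

Each agent in $I$ is *selected* with probability $\frac12$, and if selected she draws an option from her lottery. Agents do this independently. Let $\xi_a\in\{0,1\}$ indicate that $a$ is drawn.

For an agent $i\in I$, an option $a$ of hers and a price $p\in\mathcal P$, we write

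$$\bar x_i=\sum_{a\text{ of }i}\lambda'_ax_a,\qquad y_a=x_a-\bar x_i,\qquad d_i(p)=\sum_{a\text{ of }i}\lambda'_a\,|q\cdot y_a|.$$

**Lemma 5** *With probability at least $\frac34$, the following hold for all $p\in\mathcal P$ at once.*

$i)$ *In any given round,*

$$\sum_a\xi_a\,p\cdot y_a\leq16\kappa\sum_{i\in I\text{ not selected}}d_i(p)+C\ell\kappa\,\sigma(p).$$

$ii)$ *In the first round,*

$$\sum_a\xi_a\big(p^+\cdot x_a-c_a(p^+)\big)\geq\tfrac14\psi(p^+)-C\ell\kappa\,\sigma(p).$$

The Appendix proves this lemma. By the first statement, the agents who remain undecided can repair the error caused by the others. By the second, the options drawn in the first round achieve a fixed part of the expected savings.

### 5.4 Proof of Theorem 2

*Step 1: choosing the options.* Let $X_t$ be the demand after $t$ rounds: the sum of the bundles already drawn and of the expected bundles of the undecided agents. We arrange by induction that at most $n2^{-t}$ agents are undecided, that their lotteries are at most $(1+32\kappa)^t\lambda$, and that

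$$p\cdot(X_t-X_0)\leq t\,C_1\ell\kappa\,\sigma(p)\qquad\text{for all }p\in\mathcal P,\tag{13}$$

where $C_1$ depends only on $r$. There are at most $1+\log_2n$ rounds, so the lotteries never exceed $2\lambda$.

In the next round, at least half of the undecided agents are selected with probability at least $\frac12$. Fix an outcome in which this happens and the conclusions of Lemma 5 hold. Let $\Lambda$ be the set of profiles of lotteries $\lambda''$, for the agents still undecided, such that $|\lambda''_a-\lambda'_a|\leq32\kappa\lambda'_a$. It is compact and convex.

Fix $p\in\mathcal P$ for a moment, and let $s_a$ be the sign of $q\cdot y_a$. For the options $a$ of an agent $i$ still undecided, put

$$\lambda''_a=\lambda'_a\Big(1-16\kappa\big(s_a-\sum_{a'\text{ of }i}\lambda'_{a'}s_{a'}\big)\Big).$$

This profile is in $\Lambda$, and it lowers $q\cdot\bar x_i$ by exactly $16\kappa\,d_i(p)$. It changes each coordinate of the demand by at most $64\kappa N$. So its effects at the prices $p$ and $q$ differ by at most $64\kappa N\|p-q\|\leq C\ell\kappa\sigma(p)$.

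By Lemma 5 $i)$, if $C_1$ is large enough, this profile gives

$$p\cdot(X_{t+1}-X_0)-(t+1)\,C_1\ell\kappa\,\sigma(p)\leq0.$$

The left side is affine in $\lambda''\in\Lambda$. It is concave and continuous in $p$ on the compact convex set $\{p\in\mathcal P:\|p\|=1\}$. By the minimax theorem, a single $\lambda''\in\Lambda$ satisfies the inequality for all $p$. This completes the induction.

In the end every agent has an option $a(i)$, and $X=\sum_ix_{a(i)}$ satisfies

$$p\cdot X\leq N\|p\|-\tau(p)+C\ell^2\kappa\,\sigma(p)\qquad\text{for all }p\in\mathcal P.$$

*Step 2: these options are affordable.* Apply the last inequality at $p^+$. Use Lemma 5 $ii)$ for the agents selected in the first round, and $c_a(p^+)\leq p^+\cdot x_a$ for the others. Since $\ell^2\kappa=1/\ell$, we get for all $p\in\mathcal P$

$$\sum_ic_{a(i)}(p^+)\leq N\|p^+\|-\tfrac14\sigma(p^+)+\frac C\ell\big(\sigma(p)+\sigma(p^+)\big).\tag{14}$$

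Take any non zero $p_0\in\mathcal P$, and define the increasing sequence $p_{j+1}=p_j^+$. By (12), $\sigma(p_0)\leq N\|p_0\|$ and $\sigma(p_j)\geq\Delta\|p_0\|$ for all $j$. So there is an index $j\leq\log_2N$ with $\sigma(p_{j+1})\geq\frac12\sigma(p_j)$.

By Lemma 4, and because $\tau$ is increasing,

$$N\big(\|p_{j+1}\|-\|p_0\|\big)\leq C\ell\kappa\,\tau(p_{j+1})\leq C\ell\kappa\,\sigma(p_{j+1}).$$

Now apply (14) at $p=p_j$. For large $n$,

$$\sum_ic_{a(i)}(p_0)\leq\sum_ic_{a(i)}(p_{j+1})\leq N\|p_0\|-\Big(\frac14-\frac C\ell\Big)\sigma(p_{j+1})\leq N\|p_0\|.$$

By Lemma 1, supply $N$ is enough. $\blacksquare$

### 5.5 Indivisible items

The proof applies to any finite model, so the cells can be indivisible items.

**Corollary** *Let $\Omega$ be a finite set of items, and let each $u_i$ be a weakly increasing function of $r$ non negative additive set functions. With $N$ as in Theorem 2, there is an allocation in which every agent reaches $Maxmin(u_i;N)$ after adding at most $2r$ items to her share.*

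**Proof.** Taking $m=N$ in (1), we get a fractional allocation in which each agent has at least the attributes of one share of her best $N$-partition. We round it in the manner of Beck and Fiala [4]. At first all agents are active.

If an active agent has at most $2r$ fractional entries, record these items and make her inactive. Suppose instead that every active agent has more than $2r$. Each shared item has at least two fractional entries. So there are more fractional entries than equations fixing the totals of the shared items and the attributes of the active agents. Move the fractional entries along a line that preserves these equations, until one of them reaches $0$ or $1$.

When nobody is active, assign the shared items arbitrarily. An agent's final share, together with her recorded items, contains every item of which she held a part when she became inactive. $\blacksquare$

## 6 Concluding comments

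**Comparing D&S with the rules in [5].** Divide & Choose and Bid & Choose ask the agents for less information than D&S, and they also divide a bad manna. Their Guarantees are useful for small groups, whereas our upper bounds are informative only for very large ones. We also make no claim about the time the manager needs to run D&S. In return, for a good manna with a bounded number of attributes, D&S offers every agent asymptotically all that a Fair Guarantee can offer her. Our results do not settle the two questions at the end of [5], on Envy-free partitions and on undominated Guarantees.

**Two open questions.**

1) We have not tried to reduce the power of $\log n$ in Theorem 2, and we do not know whether any is needed. Is $e_2(n)$ bounded, perhaps equal to $1$? Is $e_3(n)$ unbounded?

2) The lower bound in Proposition 1 uses independent attributes. How much smaller is the number of extra shares if all agents use the same $r$ attributes and differ only in the function $v$?

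## 7 Appendix: proof of Lemma 5

Sums over $a$ now run over the live options of the agents in $I$, and $\pi_a=\lambda'_a/2$ is the expectation of $\xi_a$. By homogeneity we assume $\|p\|=1$, so that $\Delta\leq\sigma(p)\leq N$.

**1). The difference between $p$ and $q$.** Let $D$ be either of the random vectors $\sum_a\xi_ay_a$ and $\sum_a(\xi_a-\pi_a)x_a$. Each coordinate $D(\omega)$ is a sum, over agents, of independent centered variables bounded by $M$. Their total variance is at most $\sum_a\lambda'_ax_a(\omega)^2\leq4nM$. By Bernstein's inequality,

$$\Pr\big(|D(\omega)|>\kappa n\big)\leq2\exp\Big(-\frac{\kappa^2n}{9M}\Big)\leq2\exp(-\ell^8/9).$$

As $|D|\leq nM$ and $\|F\|=nr$, with probability $1-o(1)$ both vectors satisfy $F\cdot(|D|-\kappa n)_+\leq1$.

Let $\rho$ be $p-q$ or $p^+-q$. Then $|\rho|\leq2F$, so on this event Lemma 4 gives, for all $p$,

$$|\rho\cdot D|\leq\kappa n\|\rho\|+2\leq C\ell\kappa\,\sigma(p).\tag{15}$$

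**2). A sampling inequality.** Split the prices into at most $C\ell$ classes of the form $\bar\sigma/2<\sigma(p)\leq\bar\sigma$, and fix one class. By Lemma 4 and (7), there are numbers

$$B=C\bar\sigma/\Delta,\qquad G=C\ell\bar\sigma M/n$$

such that $q\cdot x_a\leq B$ and $\max\{2B,\ M\|p-q\|\}\leq G$ throughout the class. Put $\gamma_0=\kappa\bar\sigma/n$ and $H=\ell^{-7}\bar\sigma$. Note that $1<G/\gamma_0\leq n$.

**Claim.** *Attach to each $p$ in the class two vectors $g,g'$, indexed by options, with entries in $[-G,G]$. Suppose that for each $\gamma\in[\gamma_0,G]$ there is a non random finite set $\mathcal N_\gamma$ with $\gamma(\log\#\mathcal N_\gamma+\ell)\leq H$, such that for each $p$ some $\hat g\in\mathcal N_\gamma$ satisfies*

$$g_a-\kappa(\gamma+|g_a|)\leq\hat g_a\leq g'_a+\kappa\gamma\qquad\text{for all }a.\tag{16}$$

*Then with probability at least $1-\frac1n$, for all $p$ in the class,*

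$$\sum_a\xi_ag_a\leq\sum_a\pi_ag'_a+8\kappa\sum_a\pi_a|g'_a|+C\kappa\bar\sigma.\tag{17}$$

*Proof.* For a fixed set $A$ of options, $\xi(A)$ is a sum over agents of independent $0/1$ variables, with mean $\pi(A)$. By Bernstein's inequality,

$$|\xi(A)-\pi(A)|\leq\kappa\,\pi(A)+\frac{6H}{\kappa\gamma}$$

except with probability at most $2e^{-2H/\gamma}\leq2/(n^2\,\#\mathcal N_\gamma)$.

There are at most $C\ell/\kappa$ levels $\gamma=(1+\kappa)^j\gamma_0\leq G$, $j\geq0$. So with probability at least $1-\frac1n$, this bound holds at all these levels for all the sets $\{\hat g>\gamma\}$ and $\{\hat g<-\gamma\}$, $\hat g\in\mathcal N_\gamma$.

Given $t\in[\gamma_0,G]$, take the level with $\gamma\leq t<(1+\kappa)\gamma$. By (16),

$$\{g>(1+3\kappa)t\}\subseteq\{\hat g>\gamma\}\subseteq\{g'>(1-3\kappa)t\},$$

$$\{g'<-(1+3\kappa)t\}\subseteq\{\hat g<-\gamma\}\subseteq\{g<-(1-3\kappa)t\}.$$

Hence

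$$\xi\{g>(1+3\kappa)t\}\leq(1+\kappa)\,\pi\{g'>(1-3\kappa)t\}+\frac{CH}{\kappa t},$$

$$\xi\{g<-(1-3\kappa)t\}\geq(1-\kappa)\,\pi\{g'<-(1+3\kappa)t\}-\frac{CH}{\kappa t}.$$

Integrate over $t\in[\gamma_0,G]$. Leaving out $[0,\gamma_0]$ costs at most $n\gamma_0=\kappa\bar\sigma$, and the last terms contribute at most $C\ell H/\kappa=C\kappa\bar\sigma$. We obtain

$$\sum_a\xi_a(g_a)_+\leq(1+8\kappa)\sum_a\pi_a(g'_a)_++C\kappa\bar\sigma,$$

$$\sum_a\xi_a(-g_a)_+\geq(1-8\kappa)\sum_a\pi_a(-g'_a)_+-C\kappa\bar\sigma.$$

Subtracting gives (17). $\square$

**3). A short description of $q$.** Given $\gamma\in[\gamma_0,G]$, let $\varepsilon=\frac\kappa8\min\{1,\gamma/B\}$. Apply Lemma 2 with precision $\varepsilon$ to each envelope that defines $q$. Then round the coordinates of the weights down to multiples of $n^{-5}$. The resulting price $\hat q$ satisfies

$$(1-\varepsilon)q-n^{-5}F\leq\hat q\leq q.$$

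Every bundle $x\leq M$ has $n^{-5}F\cdot x\leq rn^{-3}\leq\kappa\gamma/8$. Therefore

$$0\leq(q-\hat q)\cdot x_a\leq\kappa\gamma/4.\tag{18}$$

A rounded weight and the name of its agent take at most $n^C$ values. So the logarithm of the number of possible prices $\hat q$ is at most $C\ell^2\varepsilon^{-1/\alpha}$. Using $\alpha\leq1$, $G=C\ell^{-10-3/\alpha}\bar\sigma$ and $B/\gamma_0\leq Cn^\alpha\ell^{-17}$, we find

$$\gamma\,\ell^2\varepsilon^{-1/\alpha}\leq C\ell^{2+3/\alpha}\Big(G+\gamma_0(B/\gamma_0)^{1/\alpha}\Big)\leq C\ell^{-8}\bar\sigma=o(H).\tag{19}$$

**4). First statement.** For an option $a$ of agent $i$, put

$$g_a=g'_a=q\cdot y_a+16\kappa\,d_i(p).$$

Then $|g_a|\leq2B\leq G$. Define $\hat g$ by the same formula, with $\hat q$ in place of $q$ in both terms. By (18) and (19) the Claim applies.

We have $\sum_a\pi_ag_a=8\kappa\sum_{i\in I}d_i(p)$ and $\sum_a\pi_a|g_a|\leq\sum_{i\in I}d_i(p)$. So (17) reads

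$$\sum_a\xi_a\,q\cdot y_a+16\kappa\sum_{i\text{ selected}}d_i(p)\leq16\kappa\sum_{i\in I}d_i(p)+C\kappa\bar\sigma.$$

Together with (15) for $\rho=p-q$, this proves statement $i)$.

**5). Second statement.** Let $\rho=p^+-q\geq0$, and put

$$g_a=c_a(p^+)-q\cdot x_a,\qquad g'_a=\bar c_a(p^+)-q\cdot x_a.$$

Then $-B\leq g_a\leq g'_a\leq\rho\cdot x_a\leq G$.

We construct $\hat g$ at level $\gamma$. For each option $a$, of agent $i$ say, let $\nu_a=wf_i$, where $w$ achieves the maximum in (2) at the price $p^+$. Then $\nu_a\leq p^+$ and $\|w\|\leq\|p^+\|\leq2$.

Start from $p'=q$. As long as some option has $\|(\nu_a-p')_+\|>\frac{\kappa\gamma}{2M}$, replace $p'$ by $\max\{p',\nu_a\}$. We always have $p'\leq p^+$, so there are at most $\frac{2M\|\rho\|}{\kappa\gamma}\leq\frac{2G}{\kappa\gamma}$ replacements. When we stop, (3) gives

$$\bar c_a(p')\geq c_a(p^+)-\kappa\gamma/2\qquad\text{for all }a.$$

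In the maximum that defines $p'$, replace $q$ by $\hat q$, and round down the weights of the added prices $\nu_a$ as in part 3. The resulting price $\hat p$ satisfies $(1-\varepsilon)p'-n^{-5}F\leq\hat p\leq p^+$. By the first formula in (3),

$$(1-\varepsilon)\,c_a(p^+)-\tfrac58\kappa\gamma\leq\bar c_a(\hat p)\leq\bar c_a(p^+).$$

Put $\hat g_a=\bar c_a(\hat p)-\hat q\cdot x_a$. Then (16) follows from (18) and from

$$\varepsilon\,c_a(p^+)\leq\varepsilon(B+|g_a|)\leq\tfrac18\kappa\gamma+\kappa|g_a|.$$

The vector $\hat g$ is determined by $\hat q$ and by the rounded added prices. The latter contribute at most $C\ell G/\kappa\leq C\ell^{-9}\bar\sigma$ to $\gamma\log\#\mathcal N_\gamma$. With (19), the Claim applies.

In the first round $\pi=\lambda/2$, so

$$\sum_a\pi_ag'_a=\sum_a\pi_a\,\rho\cdot x_a-\tfrac12\psi(p^+),\qquad\sum_a\pi_a|g'_a|\leq\tfrac12\big(\psi(p^+)+N\|\rho\|\big).$$

Subtract $\sum_a\xi_a\,\rho\cdot x_a$ from both sides of (17), and use (15) and Lemma 4:

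$$\sum_a\xi_a\big(c_a(p^+)-p^+\cdot x_a\big)\leq-\big(\tfrac12-4\kappa\big)\psi(p^+)+C\ell\kappa\,\sigma(p).$$

This proves statement $ii)$.

We have used the event of part 1, and the Claim twice in each of at most $C\ell$ classes. The total probability of failure is $o(1)$, hence at most $\frac14$ for large $n$. $\blacksquare$
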